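\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\aq}[4]{\operatorname{D}_{#1}(#2\hskip.7pt|\hskip.7pt#3;#4)}
\newcommand{\aqdim}[2]{\operatorname{AQ-dim}_{#2}{#1}}
\newcommand{\LL}[2]{\operatorname{L}_{#1|#2}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\vf}{{\varphi}}
\newcommand{\dd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
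\newtheorem*{main}{Theorem I}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{conjecture}{Quillen's Conjecture}

\begin{document}

\title[Quillen's conjecture for algebra retracts]
{A short proof of Quillen's conjecture\\ for algebra retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avramov and Iyengar proved that if the Andr\'e-Quillen homology of a
noetherian algebra retract vanishes in all large degrees, or in one
suitable degree, then the section is complete intersection along the
retract and the homology vanishes from degree $3$ on. We give a short
proof of their theorem, in all characteristics and with a slightly weaker
restriction on the single degree. It rests on an elementary nilpotence
property of partial resolutions of the residue field, and quotes only
foundational facts about simplicial commutative rings.
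\end{abstract}

\maketitle

\section*{Introduction}

Consider a map $\vf\colon R\to S$ between commutative noetherian rings.

Its cotangent complex defines the Andr\'e-Quillen homology functors
$\aq nSR-$ of $S$-modules \cite{An}, \cite{Qu}. As in \cite{AI}, we write
$\aqdim SR$ for the supremum of the degrees in which they are not zero.
Two results tie this number to the locally complete intersection, or
l.c.i., property:
\begin{enumerate}[{\rm(A)}]
\item
The l.c.i.\ maps are those with $\aqdim SR\le1$; see \cite{An},
\cite{Qu}, \cite{Av}.
\item
A map locally of finite flat dimension is l.c.i.\ as soon as $\aqdim SR$
is finite (Avramov \cite{Av}), and even as soon as one functor $\aq nSR-$
with $n\ge1$ vanishes (Briggs and Iyengar \cite{BI}).
\end{enumerate}
For maps of infinite flat dimension, such as $S[x]/(x^2)\to S$, the value
$2$ occurs as well. Quillen \cite[(5.6)]{Qu} predicted that no larger
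integer does.

\begin{conjecture}
Every finite Andr\'e-Quillen dimension is at most $2$.
\end{conjecture}

Avramov and Iyengar \cite{AI} settled the case of \emph{algebra retracts},
where $\vf$ has a section $\psi\colon S\to R$ in the category of rings.
To state their theorem, put $\fa=\Ker(\vf)$. Given $\fn\in\Spec S$, put
$\fm=\vf^{-1}(\fn)$ and let $R_\fm^*$ be the $\fa$-adic completion of
$R_\fm$. The maps $\psi$ and $\vf$ make it an augmented $S_\fn$-algebra.
Sending a finite set $\bsx$ of indeterminates to minimal generators of
$\fa R_\fm^*$, one gets an isomorphism of augmented $S_\fn$-algebras
\begin{equation}
\label{presentation}
R_\fm^*\cong S_\fn[[\bsx]]/\fb
\qquad\text{with}\qquad
\fb\subseteq\fn(\bsx)+(\bsx)^2\,.
\tag{E${}_\fn$}
\end{equation}

\begin{main}
For a noetherian ring $R$ and a ring homomorphism $\vf\colon R\to S$ that
has a section, these conditions are equivalent.
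\begin{enumerate}[{\quad\rm(i)}]
\item
$\aqdim SR<\infty$.
\item
$\aqdim SR\le2$.
\item
$\aq 3SR-=0$.
\item
There is an $n\ge3$ with $\aq nSR-=0$ and with
$\lfloor\frac{n-2}2\rfloor!$ a unit of $S$.
\item
At every $\fn\in\Spec S$, a regular sequence generates the ideal $\fb$ of
some (equivalently, of each) presentation \eqref{presentation}.
\end{enumerate}
\end{main}

In \cite[Theorem I]{AI} the factorial in (iv) is
$\lfloor\frac{n-1}2\rfloor!$. That version of (iv) follows from (iii) and
implies ours, so the statement above contains the original one. It also
allows $n=5$ with no assumption on $S$.

The purpose of this paper is to simplify the proof. The one in \cite{AI}
compares divided powers in Tor with morphisms of DG minimal models, deduces
a structure theorem for almost small homomorphisms, and bounds their weak
category by means of a mapping theorem. It then appeals to the proofs in
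\cite{Av} of the positivity and the exponential growth of deviations, and
to the comparison of deviations with Andr\'e-Quillen homology. We use none
of these steps, and we do not use (B).

Later work does not replace that proof. The method of \cite{BI} needs
finite flat dimension, which is not among the hypotheses on $\vf$ or on
$\psi$. Building on work of Turner \cite{Tu}, Sch\"urg \cite{Sc} has
recently proved Quillen's Conjecture for all local surjections of positive
residue characteristic; he reports that Liu also extended his original
argument beyond characteristic $2$. This gives (i) $\implies$ (ii) at primes
of positive residue characteristic, but covers neither characteristic $0$
nor vanishing in a single degree.

Our argument takes place in one simplicial ring. Let $P\to R$ be a
surjection of local rings with residue field $k$, and let $T$ be the $m$th
stage of a resolution of $k$ over $R$ built by killing cycles. Because
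Koszul homology has finite length, the kernel $\fN$ of
$\pi_*T\to\pi_*(k\otimes_RT)$ is a nilpotent ideal. For the surjections
$S_\fn[[\bsx]]\to R^*_\fm$ and for $m\ge2$, every non-zero class in
$\aq mRPk$ is represented by an element $z\in\pi_mT$. Suitable vanishing
above degree $m$ then yields elements of $\fN$, obtained from $z$ by natural
operations, that have non-zero products of every length. So $\aq mRPk=0$,
and one descends to $m=2$.

The material is arranged as follows.

Section \ref{simplicial} lists the facts on simplicial rings that we quote.

Section \ref{partial} establishes three properties of $T$. The use of
nilpotence in partial resolutions of $k$ goes back to Gulliksen \cite{Gu2}.
Lemma \ref{minimal} is a form of a comparison known from Quillen \cite{Qu}
and Andr\'e \cite{An2}; we prove it by the method of derivations of
\cite{Gu1}.

Section \ref{gaps} treats vanishing in one degree, and suffices in
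characteristic $0$. That a gap produces a derivation, which keeps divided
powers from vanishing, is the idea behind Halperin's theorem \cite{Ha} and
its extension \cite[(3.4)]{Av}. Here the derivation is read off the
cotangent complex, as a chain map to a Koszul complex.

Section \ref{operations} treats eventual vanishing in positive
characteristic. Detecting a top class by homotopy operations is Turner's
strategy. Operations of the degrees and weights used here, the map to a free
algebra, and the connectivity estimate for adic filtrations all appear in
\cite[\S\S2--3]{Sc}. The saving for retracts is that $z$ is an actual
homotopy class. Together with the nilpotence of $\fN$, this removes the need
for the relative liftings and the boundary filtration of \cite{Sc}. We also
avoid the computation of the homotopy of free simplicial algebras.

Theorem I is deduced in Section \ref{retracts}.

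\section{Simplicial rings}
\label{simplicial}

General references for this section are \cite{An}, \cite{Il}, \cite{Qu},
and \cite[Ch.~25]{Lu}.

Simplicial rings are commutative. Unless a model is specified, they are
taken up to weak equivalence, modules over them are objects of the derived
category, and tensor products and symmetric, exterior, and divided power
functors are derived. We set $\pi_j(M[i])=\pi_{j-i}M$, and call $M$
\emph{$i$-connective} if $\pi_jM=0$ for $j<i$.

\begin{chunk}
\label{cotangent}
A map $A\to B$ has a cotangent complex $\LL BA$, and
$\aq nBAN=\pi_n(N\otimes_B\LL BA)$. It commutes with base change and with
filtered colimits. Maps $A\to B\to C$ give an exact triangle
\[
C\otimes_B\LL BA\lra\LL CA\lra\LL CB\lra
\]
and hence the Jacobi-Zariski exact sequence.

Let $P\to R$ be a surjection of noetherian local rings with residue field
$k$. Then $\LL RP$ is represented by a non-negative complex $L$ of finite
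free $R$-modules that is \emph{minimal}, meaning that $k\otimes_RL$ has zero
differential; thus $k\otimes_RL_n=\aq nRPk$. By \cite[(6.25)]{An}, the
kernel of $P\to R$ is generated by a regular sequence if and only if
$\aq 2RPk=0$, and in that case $\aq nRPk=0$ for all $n\ge2$.
\end{chunk}

\begin{chunk}
\label{derivations}
Let $d\colon B\to\LL BA$ be the universal derivation and let $i\ge1$. For a
$0$-connective $B$-module $N$, a morphism $\theta\colon\LL BA\to N[i]$
defines a map of $A$-algebras $(1,\theta d)\colon B\to B\oplus N[i]$ to the
trivial square-zero extension. For $b\in\pi_*B$ we abbreviate $\theta(db)$
to $\theta(b)$. When $N=B$ the target is $B\otimes_\BZ(\BZ\oplus\BZ[i])$,
and the map induced in homotopy is
\[
b\longmapsto b+e\,\theta(b)\,,
\]
where $e$ generates $\pi_i(\BZ\oplus\BZ[i])$. Thus $\theta$ acts on $\pi_*B$
as a derivation of degree $-i$. This action is compatible with base change.

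Suppose that $\pi_0B$ is a field $k$. Then $d$ induces a $k$-linear map
\[
h_A\colon\pi_iB\lra\aq iBAk\,.
\]
For a $k$-vector space $V$, morphisms $\LL BA\to V[i]$ correspond to linear
maps $\aq iBAk\to V$. If $\theta\colon\LL BA\to B[i]$ lifts the morphism
corresponding to a linear form $\xi$, then $\theta(b)=\xi(h_A(b))$ for all
$b\in\pi_iB$.
\end{chunk}

\begin{chunk}
\label{free}
Let $A$ be a ring. Homotopy classes of $A$-algebra maps from the free
algebra $\sym_A(A[i])$ to $B$ correspond to elements of $\pi_iB$. The summand
$\sym^w_A(A[i])$ is said to have \emph{weight} $w$. For $0$-connective $M$
there are d\'ecalage isomorphisms
\[
\sym^w_A(M[1])\simeq\Lambda^w_A(M)[w]
\qquad\text{and}\qquad
\sym^w_A(M[2])\simeq\Gamma^w_A(M)[2w]\,,
\]
see \cite[I.4.3.2.1]{Il}. In particular, $\sym_A^w(A[i])$ is
$(i+2w-2)$-connective when $i\ge2$ and $w\ge1$.
\end{chunk}

\begin{chunk}
\label{cells}
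Let $B$ be a simplicial $A$-algebra and let $z_1,\dots,z_r\in\pi_{i-1}B$,
with $i\ge1$. The algebra obtained by \emph{killing} these classes is
\[
B'=B\otimes_{\sym_\BZ(\BZ^r[i-1])}\BZ\,.
\]
It has a model that is a finitely generated polynomial extension of $B$ in
each simplicial degree, and equals $B$ in degrees below $i$; see
\cite[\S4]{Iy}. The construction commutes with base change and has the
following properties.
\begin{enumerate}[{\quad\rm(a)}]
\item
The cone of $B\to B'$ is $i$-connective. Its $i$th homotopy module is
generated over $\pi_0B$ by $r$ classes, with boundaries $z_1,\dots,z_r$.
\item
$\LL{B'}A$ is the cone of
$(dz_1,\dots,dz_r)\colon (B')^r[i-1]\to B'\otimes_B\LL BA$.
\item
If all the $z_j$ are zero, then $B'\simeq B\otimes_\BZ\sym_\BZ(\BZ^r[i])$
as a $B$-algebra.
\end{enumerate}
\end{chunk}

\begin{chunk}
\label{divided}
A class $b\in\pi_mB$ of positive even degree has divided powers
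$\gamma_r(b)\in\pi_{rm}B$, natural in $B$; see \cite{Ca}, \cite{Ri}. They
satisfy $\gamma_0(b)=1$, $\gamma_1(b)=b$, $\gamma_r(0)=0$ for $r\ge1$, and
\[
\gamma_r(b+b')=\sum_{i+j=r}\gamma_i(b)\gamma_j(b')\,,
\qquad
\gamma_i(b)\gamma_j(b)=\binom{i+j}i\gamma_{i+j}(b)\,.
\]
\end{chunk}

The last two facts are needed only in Section \ref{operations}.

\begin{chunk}
\label{postnikov}
A simplicial $A$-algebra $C$ is the homotopy limit of its truncations
$\tau_{\le i}C$. For $i\ge1$ the map $\tau_{\le i}C\to\tau_{\le i-1}C$ is a
square-zero extension \cite[(2.2.1.1)]{TV}. Hence the obstruction to lifting
a map of $A$-algebras $B\to\tau_{\le i-1}C$ to $\tau_{\le i}C$ is a morphism
$\LL BA\to(\pi_iC)[i+1]$.
\end{chunk}

\begin{chunk}
\label{convergence}
Let $E$ be a simplicial algebra over a field $k$, such that $E_0=k$ and each
$E_n$ is a finitely generated polynomial ring. Let $J$ be the kernel of
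$E\to\pi_0E=k$. Then $k\otimes_E\LL Ek=J/J^2$, and $h_k$ is induced by
$J\to J/J^2$. By Quillen's convergence theorem \cite[(6.12)]{Qu}, the
simplicial ideal $J^w$ is $w$-connective for each $w\ge1$.
\end{chunk}

\section{Partial resolutions of the residue field}
\label{partial}

In Sections \ref{partial}--\ref{operations} we fix a surjection $P\to R$ of
noetherian local rings. We write $\fm$ for the maximal ideal of $R$ and $k$
for its residue field. We let $p$ be the characteristic of $k$ when it is
positive, and set $p=\infty$ otherwise. Our object of study is the natural
map
\[
\epsilon_m\colon\aq mRPk\lra\aq mkPk\,.
\]

\begin{chunk}
\label{tower}
Let $T_1$ be obtained from $T_0=R$ by killing a minimal set of generators of
$\fm$. As a complex of $R$-modules it is the Koszul complex $K$ on these
generators. For $i\ge1$, let $T_{i+1}$ be obtained from $T_i$ by killing a
$k$-basis of $\pi_iT_i$; the basis is finite because $T_i$ is noetherian in
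each simplicial degree. By \ref{cells}(a), for $i\ge1$ we have
\[
\pi_0T_i=k\qquad\text{and}\qquad\pi_jT_i=0\quad\text{for}\quad0<j<i\,.
\]
Thus the cone of $T_i\to k$ is $(i+1)$-connective, and the colimit of the
$T_i$ is $k$.

By \ref{cells}(b), the module $\LL{T_m}R$ is a finite iterated extension of
modules $T_m[i]$ with $1\le i\le m$. This has two consequences:
\begin{enumerate}[{\quad\rm(a)}]
\item
Every morphism from $\LL{T_m}R$ to an $(m+1)$-connective $T_m$-module is zero.
\item
$\aq n{T_m}Rk=0$ for $n>m$.
\end{enumerate}

We set $\ov T_m=k\otimes_RT_m$, and write $\ov z$ for the image in
$\pi_*\ov T_m$ of $z\in\pi_*T_m$.
\end{chunk}

\begin{lemma}
\label{nilpotent}
For each $m\ge1$ the ideal $\fN_m=\{z\in\pi_*T_m\mid\ov z=0\}$ is nilpotent.
\end{lemma}

\begin{proof}
Set $T=T_m$. The homology of $K$ has finite total length, say $s$, so $K$ is
an iterated extension of $s$ shifts of $k$ in the derived category of $R$.
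Therefore the $T$-module $K\otimes_RT$ is an iterated extension of $s$ shifts
of $\ov T$. As $\fN_m$ annihilates $\pi_*\ov T$, the ideal $\fN_m^s$
annihilates $\pi_*(K\otimes_RT)$.

On the other hand, $K\otimes_RT$ is the tensor product over $T$ of the cones
of the maps $T\to T$ given by the generators of $\fm$. These maps are zero
since $\pi_0T=k$. So $T$ is a direct summand of $K\otimes_RT$, and
$\fN_m^s=0$.
\end{proof}

\begin{lemma}
\label{spherical}
Let $m\ge1$ and $\alpha\in\Ker(\epsilon_m)$. The image of $\alpha$ in
$\aq m{T_m}Pk$ is equal to $h_P(z)$ for some $z\in\pi_mT_m$.
\end{lemma}

\begin{proof}
By \ref{cells}(b), the map $\aq m{T_i}Pk\to\aq m{T_{i+1}}Pk$ has kernel
$h_P(\pi_mT_m)$ for $i=m$, and is injective for $i>m$. The colimit of these
maps is $\aq mkPk$, where $\alpha$ becomes zero.
\end{proof}

\begin{lemma}
\label{minimal}
If $1\le m<2p$, then $\pi_mT_m\subseteq\fN_m$.
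\end{lemma}

\begin{proof}
For $m=1$ this says that the relations among minimal generators of $\fm$ have
coefficients in $\fm$. Let $m\ge2$ and argue by induction. All the classes
killed in the construction of $T_m$ then vanish after base change to $k$. By
\ref{cells}(c) there are finite sets $X_j$ of classes of degree $j$ such that
for $i\le m$ the $k$-algebra $\ov T_i$ is free on
$X_1\sqcup\dots\sqcup X_i$. Set $X=X_1\sqcup\dots\sqcup X_{m-1}$ and fix
$z\in\pi_mT_m$.

First we show that $\ov z$ is a polynomial in $X$. The classes killed in
passing from $T_{m-1}$ to $T_m$ are linearly independent, so the boundary map
in \ref{cells}(a) is injective. Hence $z$ comes from $\pi_mT_{m-1}$, and
$\ov z$ comes from $\pi_m\ov T_{m-1}$. Consider the free algebra
$\sym_k(k[j])$ on one class $x$ of degree $j\ge1$. By \ref{free}, only weights
$w<p$ contribute to its homotopy in degrees below $2p$. For such $w$
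symmetrization splits the product map $k[j]^{\otimes w}\to\sym_k^w(k[j])$, so
the homotopy of weight $w$ is spanned by $x^w$; this is zero if $j$ is odd and
$2\le w<p$. By the K\"unneth formula, $\ov z$ is a $k$-linear combination of
distinct monomials of degree $m$ in $X$, in which all exponents are less than
$p$ and no variable of odd degree is repeated.

Next we produce derivations. For $j<m$ the set $h_k(X_j)$ is a basis of
\[
\aq j{\ov T_m}kk=\aq j{T_m}Rk\,.
\]
The coordinate form of $x\in X_j$ defines a morphism $\LL{T_m}R\to k[j]$. By
\ref{tower}(a), applied to the cone of $T_m[j]\to k[j]$, it lifts to
$\theta_x\colon\LL{T_m}R\to T_m[j]$. We have $\theta_x(z)\in\pi_{m-j}T_m=0$.
By \ref{derivations}, the induced derivation $\ov\theta_x$ of $\pi_*\ov T_m$
satisfies
\[
\ov\theta_x(\ov z)=0\,,\qquad\ov\theta_x(x)=1\,,\qquad
\ov\theta_x(y)=0\quad\text{for}\quad y\in X_j\smallsetminus\{x\}\,.
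\]

Suppose $\ov z\ne0$. Among the monomials that occur in its expression choose
one, $x_1\cdots x_w$, with the fewest factors, and let $c\ne0$ be its
coefficient. Apply $\ov\theta_{x_1}\cdots\ov\theta_{x_w}$ to $\ov z$ and expand
by the Leibniz rule. The result has degree $0$, so in a non-zero term each
factor of the monomial has been brought to degree $0$. There are $w$
derivations and at least $w$ factors, so each factor is acted on by exactly
one derivation, of matching degree. Thus only $x_1\cdots x_w$ contributes, and
we get
\[
0=\ov\theta_{x_1}\cdots\ov\theta_{x_w}(\ov z)=\pm\,c\prod_{x\in X}n_x!\,,
\]
where $n_x$ is the exponent of $x$ in that monomial. This is impossible, as
$n_x<p$.
\end{proof}

\section{Gaps in Andr\'e-Quillen homology}
\label{gaps}

Here we examine the effect of a single vanishing homology module on the
nearest even degree below it.

\begin{proposition}
\label{gap}
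Let $m$ be an even integer with $2\le m<2p$. If $\aq{m+1}RPk=0$ or
$\aq{m+2}RPk=0$, then $\epsilon_m$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\Ker(\epsilon_m)$ contains an element $\alpha\ne0$. Set $T=T_m$,
take $z\in\pi_mT$ as in Lemma \ref{spherical}, and choose a linear form $\xi$
on $\aq mRPk$ with $\xi(\alpha)=1$.

Let $L$ be the minimal complex representing $\LL RP$, and lift $\xi$ to an
$R$-linear map $\xi_0\colon L_m\to R=K_0$. Since
$\xi_0\dd(L_{m+1})\subseteq\fm=\dd(K_1)$, there is a map
$\xi_1\colon L_{m+1}\to K_1$ with $\dd\xi_1=\xi_0\dd$. One of $L_{m+1}$ and
$L_{m+2}$ is zero, so $\xi_1\dd=0$. Thus $\xi_0$ and $\xi_1$, with zero maps in
the other degrees, form a chain map $L\to K[m]$.

Composing with $K\simeq T_1\to T$ and extending scalars, we get a morphism
$T\otimes_R\LL RP\to T[m]$. The obstruction to extending it over $\LL TP$ is a
morphism $\LL TR\to T[m+1]$, which is zero by \ref{tower}(a). Let
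$\theta\colon\LL TP\to T[m]$ be an extension. By \ref{derivations} and the
choice of $z$, we have $\theta(z)=\xi(\alpha)=1$.

The ring map $T\to T\oplus T[m]$ defined by $\theta$ therefore sends $z$ to
$z+e$. For $j\ge2$ the class $\gamma_j(e)$ comes from
$\pi_{jm}(\BZ\oplus\BZ[m])=0$. So for $r\ge1$ the image of $\gamma_r(z)$ is
$\gamma_r(z+e)=\gamma_r(z)+e\,\gamma_{r-1}(z)$; that is,
$\theta(\gamma_r(z))=\gamma_{r-1}(z)$. It follows that
\[
\theta^r(\gamma_r(z))=1\,,\quad\text{and hence}\quad\gamma_r(z)\ne0\,,
\quad\text{for all}\quad r\ge1\,.
\]

Lemma \ref{minimal} gives $\ov z=0$, so $\gamma_r(z)\in\fN_m$ for all $r\ge1$
by naturality. Put $r_j=1$ if $p=\infty$, and $r_j=p^j$ otherwise. For every
$s\ge1$ the coefficient in
\[
\gamma_{r_1}(z)\cdots\gamma_{r_s}(z)=
\frac{(r_1+\dots+r_s)!}{r_1!\cdots r_s!}\,\gamma_{r_1+\dots+r_s}(z)
\]
is non-zero in $k$. Thus $\fN_m^s\ne0$ for all $s$, contrary to Lemma
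\ref{nilpotent}.
\end{proof}

\section{Homotopy operations}
\label{operations}

In this section $p$ is finite, $m\ge3$ is an integer, and $q$ ranges over the
numbers $p,p^2,p^3,\dots$. Lemma \ref{minimal} is not available for large $m$,
so we replace divided powers with operations whose degrees grow more slowly.

\begin{chunk}
\label{theta}
Let $M$ be the simplicial abelian group whose normalization is $\BZ[m-2]$. It
has $M_n=0$ for $n<m-2$ and $M_{m-2}=\BZ v$, so the element $\gamma_q(v)$ of
$\Gamma^q_\BZ(M_{m-2})$ is a cycle. It defines a class
\[
\vartheta_q\in\pi_{m-2}\Gamma_\BZ^q(M)\cong\pi_{m+2q-2}\sym^q_\BZ(\BZ[m])\,.
\]
For a simplicial ring $B$ and $b\in\pi_mB$, let
$\vartheta_q(b)\in\pi_{m+2q-2}B$ be the image of $\vartheta_q$ under the map
$\sym_\BZ(\BZ[m])\to B$ corresponding to $b$. It is natural in $B$.
\end{chunk}

\begin{lemma}
\label{products}
Let $t\in\pi_mC$ be the generator of $C=\sym_k(k[m])$. If $q_1<\dots<q_s$, then
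$\vartheta_{q_1}(t)\cdots\vartheta_{q_s}(t)\ne0$.
\end{lemma}

\begin{proof}
For finite free abelian groups $F$ there is a natural homomorphism
$\Gamma_\BZ^q(F)\to F/pF$ that sends $\gamma_q(x)$ to the class of $x$. It is
obtained by dualizing the $\BF_p$-linear map $\lambda\mapsto\lambda^q$ from
linear forms on $F/pF$ to forms of degree $q$. The resulting map
$k\otimes_\BZ\Gamma^q_\BZ(M)\to k\otimes_\BZ M$ sends $1\otimes\gamma_q(v)$ to
$1\otimes v$, which is not a boundary. As $C=k\otimes_\BZ\sym_\BZ(\BZ[m])$, we
obtain $\vartheta_q(t)\ne0$.

The diagonal of $k[m]$ induces a counital homomorphism of algebras
$\Delta\colon\pi_*C\to\pi_*C\otimes_k\pi_*C$ that preserves total weight. For
$0<w<q$, the module $\sym_k^w(k[m])\otimes_k\sym_k^{q-w}(k[m])$ is
$(2m+2q-4)$-connective by \ref{free}. Since $m\ge3$, this number exceeds the
degree of $\vartheta_q(t)$, and so
\[
\Delta(\vartheta_q(t))=\vartheta_q(t)\otimes1+1\otimes\vartheta_q(t)\,.
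\]
If $a\in\pi_*C$ is non-zero of weight $w<q$, then the component of
$\Delta(a\,\vartheta_q(t))$ of weights $(w,q)$ is $a\otimes\vartheta_q(t)$, so
$a\,\vartheta_q(t)\ne0$. As $q_1+\dots+q_{s-1}<q_s$, the lemma follows by
induction on $s$.
\end{proof}

\begin{lemma}
\label{decomposable}
Let $E$ be as in {\rm\ref{convergence}}. If $y\in\pi_mE$ satisfies $h_k(y)=0$,
then $\vartheta_q(y)=0$ for all $q\gg0$.
\end{lemma}

\begin{proof}
Since $J_0=0$, we can write $J/J^2\simeq k^c[1]\oplus N[2]$ with $c$ finite and
$N$ a $0$-connective $k$-module. By \ref{free}, the module
\[
J^w/J^{w+1}=\sym_k^w(J/J^2)\simeq
\bigoplus_{a+b=w}\Lambda_k^a(k^c)[a]\otimes_k\Gamma_k^b(N)[2b]
\]
is $(2w-c)$-connective, as only terms with $a\le c$ occur. So if $n<2w-c$, then
$\pi_n(J^u)\to\pi_n(J^w)$ is surjective for all $u\ge w$. Its source vanishes
for $u>n$ by \ref{convergence}. Thus $J^w$ is $(2w-c)$-connective.

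The hypothesis on $y$ means that it comes from $\pi_m(J^2)$. It is therefore
represented by a map of simplicial rings $\sym_\BZ(\BZ[m])\to E$ that takes
weight $1$ into $J^2$, and hence weight $q$ into $J^{2q}$. So $\vartheta_q(y)$
comes from $\pi_{m+2q-2}(J^{2q})$, which is zero once $m+2q-2<4q-c$.
\end{proof}

\begin{proposition}
\label{top}
Assume that $p$ is finite and $m\ge3$. If $\aq nRPk=0$ for all $n>m$, then
$\epsilon_m$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\Ker(\epsilon_m)$ contains an element $\alpha\ne0$. Set $T=T_m$
and take $z\in\pi_mT$ as in Lemma \ref{spherical}. From \ref{tower}(b) and the
exact sequences
\[
\aq{n+1}TRk\lra\aq nRPk\lra\aq nTPk\lra\aq nTRk
\]
we get $h_P(z)\ne0$, $h_R(z)=0$, and $\aq nTPk=0$ for $n>m$.

Let $C$ and $t$ be as in Lemma \ref{products}; by \ref{free} we have
$\tau_{\le m}C\simeq k\oplus k[m]$. A linear form with value $1$ on $h_P(z)$
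gives, by \ref{derivations}, a map of $P$-algebras $T\to k\oplus k[m]$ that
sends $z$ to $t$. By \ref{postnikov}, the successive obstructions to lifting it
to $C$ are linear maps $\aq{i+1}TPk\to\pi_iC$ with $i>m$, so they vanish. Thus
some map $T\to C$ sends $z$ to $t$, and Lemma \ref{products} yields
\[
\vartheta_{q_1}(z)\cdots\vartheta_{q_s}(z)\ne0
\quad\text{whenever}\quad q_1<\dots<q_s\,.
\]

By \ref{cells}, the algebra $\ov T$ has a model of the kind described in
\ref{convergence}, and $h_k(\ov z)=h_R(z)=0$. Lemma \ref{decomposable} shows
that $\vartheta_q(z)\in\fN_m$ for all $q\gg0$. So $\fN_m^s\ne0$ for all $s$,
contrary to Lemma \ref{nilpotent}.
\end{proof}

\section{Algebra retracts}
\label{retracts}

We combine the two propositions into a local statement, from which Theorem I
follows by localization and completion.

\begin{theorem}
\label{local}
Let $P$ be a noetherian local ring with residue field $k$, and define $p$ as in
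Section {\rm\ref{partial}}. Let $\fb\subseteq\fc$ be proper ideals of $P$, with
$\fc$ generated by a regular sequence. For $R=P/\fb$ these conditions are
equivalent.
\begin{enumerate}[{\quad\rm(i)}]
\item
$\aq nRPk=0$ for all $n\gg0$.
\item
$\aq nRPk=0$ for some integer $n$ with $2\le n\le2p$.
\item
$\fb$ is generated by a regular sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m\ge2$ the map $\epsilon_m$ factors through $\aq m{(P/\fc)}Pk$, which is
zero by \ref{cotangent}. So if $\epsilon_m$ is injective, then $\aq mRPk=0$.

(i) $\implies$ (ii)
This is clear when $p=\infty$. When $p$ is finite, Proposition \ref{top} and
descending induction give $\aq mRPk=0$ for all $m\ge3$, and we take $n=3$.

(ii) $\implies$ (iii)
Take $n\ge2$ least with $\aq nRPk=0$, so that $n\le2p$. If $n\ge3$, let $m$ be
the even one of $n-1$ and $n-2$. Then $2\le m<2p$, and Proposition \ref{gap}
gives $\aq mRPk=0$, against the choice of $n$. Thus $n=2$, and \ref{cotangent}
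applies.

(iii) $\implies$ (i)
This is part of \ref{cotangent}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm I}]
Fix $\fn\in\Spec S$ and any presentation \eqref{presentation}. Set
$R^*=R_\fm^*$ and $P=S_\fn[[\bsx]]$, and let $k$ be their common residue field.
The map $R\to R^*$ is flat and $R^*\otimes_RS=S_\fn$, so base change gives
\begin{equation}
\label{base}
S_\fn\otimes_S\LL SR\simeq\LL{S_\fn}{R^*}\,.
\end{equation}
The kernel $\fc=(\bsx)$ of $P\to S_\fn$ contains $\fb$ and is generated by a
regular sequence. Hence $\aq n{S_\fn}Pk=0$ for $n\ge2$, and the Jacobi-Zariski
sequence of $P\to R^*\to S_\fn$ yields
\begin{equation}
\label{shift}
\aq nSRk\cong\aq n{S_\fn}{R^*}k\cong\aq{n-1}{R^*}Pk
\qquad\text{for}\qquad n\ge3\,.
\end{equation}

If $\lfloor\frac{n-2}2\rfloor!$ is a unit of $S$, then
$\lfloor\frac{n-2}2\rfloor<p$, that is, $n-1\le2p$. By \eqref{shift} and Theorem
\ref{local}, each of (i) and (iv) therefore implies that $\fb$ is generated by a
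regular sequence. This proves (v), for every presentation.

Assume next that (v) holds for some presentation at each $\fn$. By
\ref{cotangent} and \eqref{shift}, the minimal complex representing
$\LL{S_\fn}{R^*}$ is zero in degrees $n\ge3$. By \eqref{base}, we then have
$\aq nSRN_\fn=0$ for all $n\ge3$, all $S$-modules $N$, and all $\fn$. Thus (ii)
holds.

Finally, (ii) $\implies$ (i) and (ii) $\implies$ (iii) $\implies$ (iv) are
evident.
\end{proof}

\begin{remark}
The factorial in (iv) enters only through Lemma \ref{minimal}. We do not know
whether it can be dropped, as it can for maps locally of finite flat dimension
by \cite{BI}.
\end{remark}

\end{document}
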